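# How Congested Must a Hypercube Be on a Ring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place the vertices of the $n$-cube around a ring and route each edge along one of the two arcs joining its ends. Chavez and Trapp conjectured that some link must then carry at least $\lfloor 5\cdot 2^{n-2}/3\rfloor$ edges, the number achieved by the Gray code. We prove this for every $n$. More generally, we determine the minimum congestion of the $n$-cube on every torus and cylinder with $2^n$ nodes. The proof compresses sections of a Boolean function to lexicographic segments and uses the self-similarity of the Takagi function.

## I. Introduction

A *layout* of the hypercube $Q_n$ on a connected graph $H$ with $2^n$ nodes is a bijection from the vertices of $Q_n$ to the nodes of $H$, together with a path in $H$ joining the ends of each cube edge. Its *congestion* is the largest number of paths through one link of $H$. Let $\operatorname{con}(Q_n,H)$ be the minimum over all layouts. When $H$ is the cycle $C_{2^n}$, this is the *cyclic cutwidth* of $Q_n$. Our subject is a conjecture of Chavez and Trapp from the 1990s, often called the CT conjecture (see [1], [2]).

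**Conjecture 1.** *For every $n\ge2$,*
$$\operatorname{con}(Q_n,C_{2^n})=\left\lfloor \frac{5\cdot 2^{n-2}}{3}\right\rfloor. \tag{1}$$

The Gray code attains this value, so the question is the lower bound. On a path, the corresponding problem is solved by the edge-isoperimetric inequality of Harper [3], [4], [5], and the answer is $\lfloor 2^{n+1}/3\rfloor$. Bezrukov, Chavez, Harper, Röttger and Schroeder [1] extended this to rectangular grids. On a ring, however, each arc has two outgoing links, and applying Harper's inequality to one arc gives only about $\frac13 2^n$. To reach $\frac5{12}2^n$, one must show that the arcs cannot all be close to optimal at once.

To our knowledge, Conjecture 1 has been proved only for $n\le6$ (see [2], [6], [7]). The best general lower bound we know comes from the *average* load of a link. Guu [8] studied this problem, and Liu and Tang [9] gave a complete proof that the Gray code minimizes the total length of the routes. Their result implies $\operatorname{con}(Q_n,C_{2^n})\ge\frac38 2^n$ for $n\ge3$. Since the Gray code loads the links unevenly, the average cannot give (1).

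The closest earlier approach rotates a diameter of the ring and tracks how a coordinate splits the resulting half-ring. It goes back to Guu [8]. Erbele, Chavez and Trapp [2] applied it to Conjecture 1 for layouts having a sufficiently uneven split. The first of our three steps belongs to this line of work. The remaining difficulty is a layout in which every coordinate splits every half-ring fairly evenly.

We handle that case by following the approach of Kumar and Courtade [10] to the most informative Boolean function. They replace sections of a function by initial segments of the lexicographic order, and then control the resulting Takagi-like function through its behavior on dyadic intervals. For mutual information they can compress only two coordinates at a time. For edge boundary, the low-noise limit of their problem, sections of any dimension can be compressed. Compressing sections of codimension two gives the obstruction that was missing.

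Section II states the results, Section III proves them, and Section IV closes with an open question.

## II. Results and Implications

We identify the vertices of $Q_n$ with $\{-1,1\}^n$, equipped with the uniform measure. For a set $A$, let $\partial A$ be the set of edges leaving $A$. We associate with $A$ the Boolean function $f$ equal to $1$ on $A$ and $-1$ elsewhere, and call $f$ *balanced* if $\mathbb Ef=0$.

**Definition 1.** The Fourier coefficients of $f$ are $\hat f(S)=\mathbb E[f(x)\prod_{i\in S}x_i]$, and $\hat f(i)=\hat f(\{i\})$ is the *correlation* of $f$ with coordinate $i$. Let $D_if$ be half the difference between the restrictions of $f$ to $x_i=1$ and $x_i=-1$. Put
$$\operatorname{Inf}_i(f)=\mathbb E(D_if)^2,\qquad I(f)=\sum_i\operatorname{Inf}_i(f).$$

We use the standard identities [11]
$$I(f)=\frac{|\partial A|}{2^{n-1}}=\sum_S|S|\hat f(S)^2. \tag{2}$$
Since $D_if$ takes values in $\{0,\pm1\}$, we also have, for $j\ne i$,
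$$|\hat f(i)|=|\mathbb ED_if|\le\operatorname{Inf}_i(f),\qquad |\hat f(\{i,j\})|=|\mathbb E\,x_jD_if|\le\operatorname{Inf}_i(f). \tag{3}$$

**Definition 2.** The *Takagi function* is
$$\tau(y)=\sum_{k\ge0}2^{-k}\operatorname{dist}(2^ky,\mathbb Z).$$

It is even, bounded and $1$-periodic. Separating the first one or two terms gives
$$\tau(y)=y+\tfrac12\tau(2y),\qquad 0\le y\le\tfrac12, \tag{4}$$
$$\tau(y)=2y+\tfrac14\tau(4y),\qquad 0\le y\le\tfrac14, \tag{5}$$
$$\tau(y)=\tfrac12+\tfrac14\tau(4y-1),\qquad \tfrac14\le y\le\tfrac12. \tag{6}$$

### A. Compression and Isoperimetry

We need the following classical theorem.

**Theorem 1** ([3], [4], [5]). *Every $A\subseteq Q_n$ satisfies $|\partial A|\ge 2^n\tau(|A|/2^n)$. Equality holds for initial segments of the lexicographic order.*

The cited theorem says that initial segments are optimal. Their boundary is given by $\tau$ because it satisfies the recursion (4) and is unchanged by complementation (cf. [12]).

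Fix a coordinate $j$, and replace the two sections of $A$ at $x_j=\pm1$ by initial segments of the same sizes. By Theorem 1, the boundary inside each section does not increase. The new sections are nested, so the number of boundary edges between them is as small as their sizes allow. If $A$ has density $\mu$, its sections have densities $\mu\pm\hat f(j)/2$. Computing the boundary of the compressed set therefore gives
$$I(f)\ge|\hat f(j)|+\tau\!\left(\mu+\frac{\hat f(j)}2\right)+\tau\!\left(\mu-\frac{\hat f(j)}2\right). \tag{7}$$

### B. A Barrier Between a Set and Its Complement

Rotating a half-ring through half a turn carries it to its complement. Our main result says that any such gradual passage must go through a set with large boundary.

**Theorem 2.** *Let $K\ge1$ be a power of two. Let $f_0,\dots,f_T$ be balanced Boolean functions on $Q_n$ with $f_T=-f_0$. Suppose that consecutive functions differ on at most a $1/(2K)$ fraction of the cube. Then*
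$$\max_t\,K\,I(f_t)>\left\lfloor\frac{5K}3\right\rfloor-1.$$

The proof has three steps. First, a correlation cannot pass through $1/3$ without creating a large boundary. Second, if all correlations stay below $1/3$, none can pass through $1/4$ either. Third, if all correlations are at most $1/4$, the boundary is already large.

Theorem 2 allows coarse steps, so it applies to many hosts besides the ring. Write $P_N$ for the path with $N$ nodes and $\square$ for the Cartesian product. Define
$$w(P_{2^m})=\left\lfloor\frac{2^{m+1}}3\right\rfloor\quad(m\ge1),\qquad w(C_{2^m})=\left\lfloor\frac{5\cdot2^{m-2}}3\right\rfloor\quad(m\ge2).$$

**Theorem 3.** *Let $H=H_1\square\cdots\square H_r$ be a product of paths and cycles, each with at least two nodes, and suppose that $H$ has $2^n$ nodes. Then*
$$\operatorname{con}(Q_n,H)=\max_i w(H_i).$$
*In particular, Conjecture 1 is true.*

The new part of Theorem 3 is the lower bound for a cycle factor. Table I compares the result with the bound from the average load.

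| $n$ | Bound from [9] | Exact value, ring | Exact value, path |
|---|---|---|---|
| 4 | 6 | 6 | 10 |
| 5 | 12 | 13 | 21 |
| 6 | 24 | 26 | 42 |
| 7 | 48 | 53 | 85 |
| 10 | 384 | 426 | 682 |

*Table I. Congestion of $Q_n$ on a ring and on a path.*

**Corollary 1.** *Let $n\ge2$ and $c=\lfloor5\cdot2^{n-2}/3\rfloor$. Consider sequences of $2^{n-1}$-element subsets of $Q_n$ that lead from a set to its complement, exchanging one vertex at each step. The least possible value of the largest boundary in such a sequence is exactly $2c$. Consequently, (1) remains true if an edge may be split fractionally between its two routes.*

## III. Proofs

### A. Proof of Theorem 2

We start with four facts about $\tau$. As in [10], they are obtained by rescaling dyadic intervals.

**Lemma 1.** *The Takagi function has the following properties.*

1. *$\tau(y)\le2/3$ for all $y$.*
2. *$\tau(y)\ge2y$ for $0\le y\le1/3$.*
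3. *$\tau(y)\ge\min\{y,1/3\}$ for $0\le y\le7/8$.*
4. *Let $K$ be a power of two, and let*
$$J_K=\left(\frac{\lfloor K/3\rfloor}K,\ \frac{\lfloor K/3\rfloor+1}K\right].$$
*Then $K\tau(y)>\lfloor2K/3\rfloor-1$ for all $y\in J_K$.*

*Proof.* By symmetry, (5) and (6), we have $\sup\tau\le\frac12+\frac14\sup\tau$. This proves part 1.

For part 2, put $\varphi(y)=\tau(y)-2y$. By (5), $\varphi\ge0$ on $[0,\frac14]$. On $[\frac14,\frac13]$, (6) gives $\varphi(y)=\frac14\varphi(4y-1)$, where $4y-1\in[0,\frac13]$. Thus the infimum $\iota$ of $\varphi$ on $[0,\frac13]$ satisfies $\iota\ge\min\{0,\iota/4\}$, which forces $\iota\ge0$.

For part 3, (4) gives $\tau(y)\ge y$ on $[0,\frac12]$. By (6) and symmetry, $\tau\ge\frac12$ on $[\frac12,\frac34]$. If $y\in[\frac34,\frac78]$, put $z=1-y\in[\frac18,\frac14]$. Then (5) gives
$$\tau(y)=\tau(z)\ge2z+\tfrac14(1-4z)=z+\tfrac14\ge\tfrac38.$$

We prove part 4 by induction. For $K=1$ it says $\tau>-1$, and for $K=2$ it says $\tau>0$ on $(0,\frac12]$. For $K\ge4$, we have $J_K\subseteq[\frac14,\frac12]$ and $\lfloor K/3\rfloor=K/4+\lfloor K/12\rfloor$. Hence $y\mapsto4y-1$ maps $J_K$ onto $J_{K/4}$. By (6) and the induction hypothesis,
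$$K\tau(y)=\frac K2+\frac K4\tau(4y-1)>\frac K2+\left\lfloor\frac K6\right\rfloor-1=\left\lfloor\frac{2K}3\right\rfloor-1.\qquad\blacksquare$$

One compression gives the first barrier.

**Lemma 2.** *If $f$ is balanced, then $I(f)\ge1+\tau(\hat f(i))$ for every $i$.*

*Proof.* Put $a=|\hat f(i)|$. By (7), the symmetry of $\tau$, and (4),
$$I(f)\ge a+2\tau\!\left(\frac{1-a}2\right)=a+(1-a)+\tau(1-a)=1+\tau(a).\qquad\blacksquare$$

Compression loses too much when all correlations are small. In that range we use the Fourier expansion.

**Lemma 3.** *Let $g$ be a Boolean function, and let $b=\max_j|\hat g(j)|$.*

1. *We have $I(g)\ge2\bigl(1-(\mathbb Eg)^2\bigr)/(1+b)$.*
2. *If $g$ is balanced and $b\le1/4$, then $I(g)\ge12/7$.*

*Proof.* Put $s=\sum_j|\hat g(j)|$. By (3),
$$s\le I(g),\qquad \sum_j\hat g(j)^2\le bs.$$
By (2) and Parseval's identity,
$$I(g)\ge2\bigl(1-(\mathbb Eg)^2\bigr)-\sum_j\hat g(j)^2\ge2\bigl(1-(\mathbb Eg)^2\bigr)-b\,I(g),$$
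which proves part 1.

For part 2, consider the odd part $u(x)=\frac12(g(x)-g(-x))$. It takes values in $\{0,\pm1\}$, so $D_ju$ takes values in $\{0,\pm\frac12,\pm1\}$. Therefore
$$\mathbb E(D_ju)^2\ge\tfrac12\mathbb E|D_ju|\ge\tfrac12|\hat g(j)|.$$
Summing over $j$ gives
$$\sum_{|S|\text{ odd}}|S|\hat g(S)^2\ge\frac s2.$$
Every integer $k\ge1$ satisfies
$$k\ge2+\frac k3\,\mathbf 1\{k\text{ odd}\}-\frac43\,\mathbf 1\{k=1\}.$$
Apply this with $k=|S|$, multiply by $\hat g(S)^2$, and sum over nonempty $S$. Since $g$ is balanced, we obtain
$$I(g)\ge2+\frac s6-\frac43\cdot\frac s4=2-\frac s6\ge2-\frac{I(g)}6.$$
Hence $I(g)\ge12/7$. $\blacksquare$

The next lemma supplies the second barrier, and is the main step.

**Lemma 4.** *Let $f$ be balanced, with $|\hat f(j)|\le1/3$ for all $j$. If $a=|\hat f(i)|\ge1/4$ for some $i$, then*
$$I(f)\ge\frac{23}{12}-a.$$

*Proof.* The hypotheses force $n\ge2$. Of the two restrictions of $f$ to $x_i=\pm1$, let $g$ be one with the smaller total influence. Since $I(f)$ is $\operatorname{Inf}_i(f)$ plus the average of these two total influences,
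$$I(f)\ge\operatorname{Inf}_i(f)+I(g).$$

Put $b=\max_{j\ne i}|\hat g(j)|$. We have $\hat g(j)=\hat f(j)\pm\hat f(\{i,j\})$, so (3) and the hypothesis give $\operatorname{Inf}_i(f)\ge b-\frac13$. Also $\operatorname{Inf}_i(f)\ge a$. Thus
$$I(f)\ge\max\{a,\ b-\tfrac13\}+I(g). \tag{8}$$

The mean of $g$ is $\pm a$. Negating $g$ changes neither $b$ nor $I(g)$, so we may assume that $g=1$ on a set of density $(1-a)/2$. Compress $g$ along a coordinate attaining $b$. Its two sections have densities $V$ and $1-W$, where
$$V=\frac{1-a-b}2\ge0,\qquad W=\frac{1+a-b}2=V+a.$$
By (7) and the symmetry of $\tau$,
$$I(g)\ge b+\tau(V)+\tau(W). \tag{9}$$
We distinguish three ranges of $W$.

*Case 1: $W\le1/3$.* Here $0\le V\le W\le\frac13$. Part 2 of Lemma 1 and (9) give
$$I(g)\ge b+2(V+W)=2-b.$$
By (8), $I(f)\ge\frac53\ge\frac{23}{12}-a$.

*Case 2: $1/3<W<15/32$.* Since $\frac14\le a\le\frac13$, we have $0<V<\frac7{32}$. Thus (5) applies to $V$ and (6) applies to $W$. Using (8), (9) and $a+b=1-2V$, we get
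$$I(f)\ge a+b+\tau(V)+\tau(W)=\frac32+\frac{\tau(4V)+\tau(4W-1)}4.$$
Now
$$\tfrac13<4W-1<\tfrac78,\qquad \tfrac43-4a<4V<\tfrac78,\qquad \tfrac43-4a\le\tfrac13.$$
Part 3 of Lemma 1 therefore gives $\tau(4W-1)\ge\frac13$ and $\tau(4V)\ge\frac43-4a$. Hence
$$I(f)\ge\frac32+\frac14\left(\frac53-4a\right)=\frac{23}{12}-a.$$

*Case 3: $W\ge15/32$.* This means that $b\le a+\frac1{16}$. By part 1 of Lemma 3,
$$I(g)\ge\frac{2(1-a^2)}{17/16+a}\ge\frac{23}{12}-2a.$$
The last inequality holds because
$$2(1-a^2)-\left(\frac{23}{12}-2a\right)\left(\frac{17}{16}+a\right)=\frac{40a-7}{192}>0.$$
Adding $a$, as (8) permits, finishes the proof. $\blacksquare$

*Proof of Theorem 2.* Extend the sequence to all integers $t$ by $f_{t+T}=-f_t$. This introduces no new values of $I(f_t)$. In one step, each correlation changes by at most $2\cdot\frac1{2K}=\frac1K$. Each correlation also takes the negative of every value that it takes. Consequently, for every $\beta\ge0$ and every $i$:

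$(\ast)$ If $|\hat f_t(i)|>\beta$ for some $t$, then $\hat f_{t'}(i)\in(\beta,\beta+1/K]$ for some $t'$.

Indeed, choose $t'$ with $\hat f_{t'}(i)>\beta\ge\hat f_{t'+1}(i)$.

Suppose first that some correlation exceeds $\lfloor K/3\rfloor/K$ in absolute value. By $(\ast)$, some $\hat f_t(i)$ lies in $J_K$. Lemma 2 and part 4 of Lemma 1 give
$$K\,I(f_t)>K+\left\lfloor\frac{2K}3\right\rfloor-1=\left\lfloor\frac{5K}3\right\rfloor-1.$$

We may therefore assume that $|\hat f_t(j)|\le\frac13$ for all $t$ and $j$. Suppose that some correlation exceeds $\frac14$ in absolute value. By $(\ast)$, some $\hat f_t(i)$ lies in $(\frac14,\frac14+\frac1K]$. Lemma 4 gives
$$K\,I(f_t)\ge K\left(\frac{23}{12}-\frac14-\frac1K\right)=\frac{5K}3-1>\left\lfloor\frac{5K}3\right\rfloor-1.$$
The last inequality is strict because $3$ does not divide $5K$.

In the remaining case, all correlations have absolute value at most $\frac14$. Part 2 of Lemma 3 then gives $I(f_0)\ge\frac{12}7>\frac53$. $\blacksquare$

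### B. Proof of Theorem 3

Each factor $H_i$ has a power-of-two number of nodes, say $2^{m_i}$. The upper bound is known, and we include its short proof.

**Lemma 5.** *We have $\operatorname{con}(Q_n,H)\le\max_iw(H_i)$.*

*Proof.* Lay out $Q_m$ on $P_{2^m}$ in lexicographic order. By Theorem 1, the link after the first $t$ vertices carries $2^m\tau(t/2^m)$ edges. This is an integer, and by part 1 of Lemma 1 it is at most $\lfloor2^{m+1}/3\rfloor$.

For the cycle $C_{2^m}$, put $K=2^{m-2}$ and write $Q_m=C_4\square Q_{m-2}$. Place the four copies of $Q_{m-2}$ on four consecutive arcs, following the order of $C_4$, with each copy in lexicographic order. Route the edges of a copy inside its arc. Route each edge between neighboring copies through the link that joins their arcs.

A joining link carries exactly $K$ edges. A link inside an arc carries at most $\lfloor2K/3\rfloor$ edges of that copy. In addition, each of the $K$ vertices of the arc sends one edge toward each end of the arc, and exactly one of these two edges uses the link. No other route enters the arc. The congestion is thus at most $K+\lfloor2K/3\rfloor=w(C_{2^m})$.

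Finally, write $Q_n=Q_{m_1}\square\cdots\square Q_{m_r}$ and take the product of these layouts. Every link of $H$ lies in one copy of one factor $H_i$, and that copy carries only the edges of one copy of $Q_{m_i}$. $\blacksquare$

*Proof of Theorem 3.* Fix a layout with congestion $\kappa$, and a factor $H_i$ with $2^m$ nodes. We show that $\kappa\ge w(H_i)$. The nodes of $H_i$ divide $H$ into $2^m$ layers. Each layer has $2^{n-m}$ nodes, and neighboring layers are joined by $2^{n-m}$ links.

Suppose that $H_i$ is a cycle, and put $K=2^{m-2}$. Let $A_t$ consist of the cube vertices placed in layers $t+1,\dots,t+2^{m-1}$, with indices taken cyclically. Let $f_t$ be its Boolean function.

Each $f_t$ is balanced, and $f_{2^{m-1}}=-f_0$. Consecutive functions differ on two layers, which form a $1/(2K)$ fraction of the cube. Theorem 2 therefore applies. Every edge of $\partial A_t$ must use one of the $2^{n-m+1}$ links leaving these layers. By (2),
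$$\kappa\ge\max_t\frac{|\partial A_t|}{2^{n-m+1}}=\max_tK\,I(f_t)>\left\lfloor\frac{5K}3\right\rfloor-1.$$
Since $\kappa$ is an integer, $\kappa\ge w(H_i)$.

If $H_i$ is a path, we argue as in [1]. Put $K=2^m$, and take the vertices in the first $t=\lfloor K/3\rfloor+1$ layers. Exactly $2^{n-m}$ links leave these layers. Theorem 1 and part 4 of Lemma 1 give
$$\kappa\ge K\tau(t/K)>\lfloor2K/3\rfloor-1,$$
so again $\kappa\ge w(H_i)$. Together with Lemma 5, this proves the theorem. $\blacksquare$

### C. Proof of Corollary 1

Apply Theorem 2 with $K=2^{n-2}$. By (2), some set $A$ in the sequence has $|\partial A|>2c-2$. The number $|\partial A|$ equals $n2^{n-1}$ minus twice the number of edges inside $A$, so it is even. Hence $|\partial A|\ge2c$.

Conversely, each half-ring of the layout in Lemma 5 has two outgoing links, and so has boundary at most $2c$. These half-rings form a sequence attaining the bound.

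Finally, in any placement on the ring, some half-ring has at least $2c$ boundary edges. However these edges are split between routes, its two outgoing links carry total load at least $2c$. One of them therefore carries at least $c$. $\blacksquare$

## IV. Concluding Remarks

We have proved Conjecture 1 and determined the congestion of the hypercube on every product of paths and cycles of the same order. The ring enters the lower bound only through the fact that its halves pass gradually from a set to its complement.

The argument leaves a question about a single function. Lemmas 3 and 4 show that a balanced Boolean function whose correlations are all at most $1/3$ in absolute value has total influence at least $19/12$. We obtained the larger constant $5/3$ by moving along the sequence until a correlation was close to $1/4$. Does every such function already have total influence at least $5/3$?
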